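\documentclass[12pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{A linear algebra proof of the discrete Kakeya and Furstenberg theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhang's sharp lower bound for the discrete model of the Furstenberg set problem in $\R^n$, which contains the discrete model of the Kakeya conjecture. The original proof rests on polynomial partitioning and on Wongkew's theorem about neighborhoods of real algebraic sets. We replace each of these by an application of the inequality $(\tr K)^2\le \rank K\cdot\tr K^2$ for symmetric matrices. The argument is self-contained and uses neither algebraic topology nor real algebraic geometry.
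\end{abstract}

\maketitle

\section{Introduction}

\subsection{The discrete model of the Kakeya conjecture}

The Kakeya conjecture asks whether thin tubes that point in separated directions must have a large union. Wolff \cite{Wolff} suggested testing such questions on exact incidences between points and lines. Dvir \cite{Dvir} settled the resulting problem over finite fields, and Zhang \cite{Zhang} settled a version over the reals, which we now state.

Throughout, $n\ge2$ and $N>1$. We write $A\lesssim B$ if $A$ is at most a constant times $B$, with subscripts listing what the constant may depend on. The \emph{direction set} of a family $L$ of lines in $\R^n$ is the set of unit vectors parallel to some line of $L$. Given $C,C'>0$, we consider two hypotheses, both in the Euclidean distance:
\begin{itemize}
\item[(a)] the direction set of $L$ is $\frac CN$-dense in $S^{n-1}$;
\item[(b)] the direction set of $L$ is $\frac CN$-separated and has at least $C'N^{n-1}$ elements.
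\end{itemize}
In the next two theorems the implied constants depend only on $n$, $C$ and, in case (b), $C'$.

\begin{thm}[Discrete Kakeya theorem \cite{Zhang}]\label{kakeya}
Let $L$ satisfy (a) or (b). If every line of $L$ contains at least $N$ points of a set $P$, then $|P|\gtrsim N^n$.
\end{thm}

\subsection{The discrete model of the Furstenberg set problem}

In the Furstenberg problem each line carries only a $\beta$-dimensional part of the set. Its discrete model is the main theorem of \cite{Zhang}, and Theorem \ref{kakeya} is the case $\beta=1$.

\begin{thm}[Discrete Furstenberg theorem \cite{Zhang}]\label{main}
Let $0\le\beta\le1$ and let $L$ satisfy (a) or (b). If every line of $L$ contains at least $\max\{2,N^\beta\}$ points of a set $P$, then
\[
|P|\gtrsim N^{\frac{n-1}2+\frac{n+1}2\beta}.
\]
The exponent is best possible.
\end{thm}

For $\beta>0$ the requirement of two points is automatic, since $N^\beta>1$. It is not printed in \cite{Zhang}, but it is needed at $\beta=0$: otherwise $P$ could be a single point common to all the lines.

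For $n\ge3$, the only earlier proof of Theorem \ref{main} that we know is Zhang's. It has two substantial inputs. One is the polynomial partitioning theorem of Guth and Katz \cite{GK}, which comes from the Borsuk--Ulam theorem. The other is Wongkew's bound \cite{Wongkew} for the volume of a neighborhood of a real algebraic set. Its proofs in \cite{Wongkew,Zhang,Guth} combine an induction on dimension with bounds for the number of components of such sets. Recently Lewko \cite{Lewko} and Miao and Xie \cite{MX} proved the Szemer\'edi--Trotter theorem without partitioning, by interpolation with an extra slope variable. Their incidence theorems are planar. Our method is different, and it is the same in every dimension.

\subsection{Ingredients: two uses of a trace inequality}

If $K$ is a real symmetric matrix, then Cauchy--Schwarz applied to its nonzero eigenvalues gives
\begin{equation}\label{trace}
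(\tr K)^2\le \rank K\cdot\sum_{i,j}K_{ij}^2 .
\end{equation}
We derive both of the following statements from \eqref{trace}.

\begin{thm}[Few rich lines leave a hypersurface]\label{rich}
Let $P\subseteq\R^n$ be finite and let $D\ge0$ be an integer. There is a nonzero polynomial $Q$ of degree at most $D$ that vanishes identically on all but at most
\[
\frac{|P|^2}{2(D+1)\binom{D+n}{n}}
\]
of the lines containing $3D+2$ or more points of $P$.
\end{thm}

\begin{thm}[A polynomial has few separated zeros]\label{zeros}
Let $g$ be a nonzero polynomial of degree at most $D$ on $\R^d$, where $d\ge1$. If $g$ vanishes on a $\frac CN$-separated set $S\subseteq[-1,1]^d$, then $|S|\lesssim_{d,C}DN^{d-1}$.
\end{thm}

Up to constants, these are the two facts that Zhang extracts from partitioning and from Wongkew's theorem. Section 2 combines them as he does, by looking at the top-degree part of $Q$ as in \cite{Dvir}. What is new is their proofs, in Sections 3 and 4.

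For Theorem \ref{rich}, we send each point to its vector of monomials of degree at most $D$. We then change coordinates so that these vectors, once normalized, have small inner products on average. The vectors coming from one line span at most $D+1$ dimensions, so \eqref{trace} forces them to have large inner products, and this can happen on only a few lines. For Theorem \ref{zeros}, the Dirichlet kernel gives a matrix indexed by $S$ which has large rank by \eqref{trace}, while the relation $g=0$ makes its rank small.

Several ideas here come from earlier work. The change of coordinates is a form of the radial isotropic position of Tyler, Barthe and Forster \cite{Tyler,Barthe,Forster}. The closest precedent for Section 3 is the paper of Kroeker and Lund \cite{KL}, which builds on work of Dvir, Saraf and Wigderson and of de Borbon and Panov. They pass to a quotient, normalize, and sum squared inner products line by line; this is essentially the case $D=1$ of our argument. Vectors of monomials were applied to rich lines by Dvir and Gopi \cite{DG}. They use rank bounds for design matrices, with one linear relation from each block of $D+2$ collinear points, and fall short of the sharp count by a factor of order $D$. We obtain the sharp order by normalizing the monomial vectors themselves, with a degree that is a fraction of the number of points on a line. Finally, \eqref{trace} is a standard way to show that a matrix near the identity has large rank \cite{Alon}, and the kernel estimate in Section 4 is of the kind familiar from the large sieve. None of the cited results is assumed below.

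\section{Proof of Theorems \ref{kakeya} and \ref{main}}

It suffices to prove Theorem \ref{main}. In this section we take Theorems \ref{rich} and \ref{zeros} for granted, and constants may depend on the same parameters as in Theorem \ref{main}. Put $k=\max\{2,\lceil N^\beta\rceil\}$, so that $N^\beta\le k\le 2N^\beta$ and $k-2\le N$.

\begin{proof}[Proof of the lower bound]
We may assume that $P$ is finite. In case (a), a maximal $\frac CN$-separated subset of the direction set is $\frac{2C}N$-dense, so it has $\gtrsim N^{n-1}$ elements by comparing areas. Thus in both cases we have $\gtrsim N^{n-1}$ separated directions. Sort them by the position and sign of a coordinate of largest absolute value, and keep the largest of the $2n$ classes. After permuting and reflecting the coordinates, we obtain a set $S\subseteq[-1,1]^{n-1}$ with $|S|\gtrsim N^{n-1}$ and, for each $s\in S$, a line $\ell_s\in L$ parallel to $(1,s)$. These lines are distinct. The map $s\mapsto(1,s)/|(1,s)|$ does not increase distances, so $S$ is $\frac CN$-separated.

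By Theorem \ref{zeros}, there is a constant $0<c\le\frac13$ such that no nonzero polynomial of degree at most $cN$ vanishes on more than half of $S$. Let $D=\lfloor c(k-2)\rfloor$. Then
\[
D\le cN,\qquad 3D+2\le k,\qquad D+1\ge ck/3 .
\]
Take $Q$ from Theorem \ref{rich}, and let $Q_h$ be its homogeneous part of top degree. Then $g(s)=Q_h(1,s)$ is a nonzero polynomial of degree at most $D$, so $g(s)\neq0$ for at least half of the $s\in S$. For every $x$, the coefficient of $t^{\deg Q}$ in $Q(x+t(1,s))$ is $g(s)$. Hence $Q$ fails to vanish identically on at least $|S|/2$ of the lines $\ell_s$, and Theorem \ref{rich} gives
\[
|P|^2\ge |S|\,(D+1)\binom{D+n}{n}\gtrsim N^{n-1}k^{n+1}\ge N^{n-1+(n+1)\beta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of sharpness]
We use the example of \cite{Zhang}, which extends a planar one of Wolff \cite{Wolff}. Let $M=\lceil(\sqrt n\,N/C)^{1/2}\rceil$ and $H=\lceil\sqrt{3k}\,\rceil$. For integer vectors $u\in[-M,M]^{n-1}$ and $w\in[0,M-1]^{n-1}$, take the line
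\[
y=\frac{x(Mu+w)-u}{M^2},\qquad (x,y)\in\R\times\R^{n-1}.
\]
For all integers $1\le a,b\le H$, put into $P$ the point of this line with
\[
x=\frac b{a+Mb},\qquad y=\frac{bw-au}{M^2(a+Mb)}.
\]
The coordinates of $bw-au$ are integers of absolute value at most $2HM$, so
\[
|P|\le H^2(4HM+1)^{n-1}\lesssim k^{\frac{n+1}2}N^{\frac{n-1}2}\lesssim N^{\frac{n-1}2+\frac{n+1}2\beta}.
\]
Distinct coprime pairs $(a,b)$ give distinct values of $x$. There are at least $H^2(1-\sum_{j\ge2}j^{-2})\ge H^2/3\ge k$ such pairs, so every line contains at least $k$ points of $P$.

The slopes $(Mu+w)/M^2$ include all of $M^{-2}\Z^{n-1}\cap[-1,1]^{n-1}$. Take $n$ copies of the configuration, letting each coordinate play the role of $x$ in turn. The resulting direction set is $\sqrt n\,M^{-2}$-dense, so (a) holds. For $N\ge C$, a maximal subfamily with a $\frac CN$-separated direction set has $\frac{2C}N$-dense directions. It therefore satisfies (b) with some $C'>0$ depending only on $n$ and $C$.
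\end{proof}

\section{Proof of Theorem \ref{rich}}

Radial isotropic position requires the vectors not to concentrate on subspaces. If we allow a singular matrix and ask only for an upper bound, no hypothesis is needed.

\begin{lem}[Normalization]\label{normal}
Let $(v_p)_{p\in P}$ be a nonempty finite family of vectors in $\R^r$. There is a nonzero $r\times r$ matrix $T$ such that, for every unit vector $x$,
\[
\sum_{p\,:\,Tv_p\ne0}\frac{\langle Tv_p,x\rangle^2}{|Tv_p|^2}\le\frac{|P|}r .
\]
\end{lem}

\begin{proof}
Put $m=|P|/r$. For $\varepsilon>0$, let $T_\varepsilon$ maximize the continuous function
\[
F_\varepsilon(T)=\frac{|\det T|^{2m}}{\prod_{p\in P}(\varepsilon+|Tv_p|^2)}
\]
over the compact set of matrices with operator norm $\|T\|\le1$. The maximum is positive. For $\lambda>1$ we have $F_\varepsilon(\lambda T_\varepsilon)=F_{\varepsilon/\lambda^2}(T_\varepsilon)>F_\varepsilon(T_\varepsilon)$, so $\|T_\varepsilon\|=1$.

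Fix a unit vector $x$. For $0\le t<1$, let $A_t$ be the linear map that multiplies $x$ by $\sqrt{1-t}$ and fixes $x^\perp$ pointwise. Then $\|A_tT_\varepsilon\|\le1$ and $|A_ty|^2=|y|^2-t\langle y,x\rangle^2$. So $F_\varepsilon(A_tT_\varepsilon)\le F_\varepsilon(T_\varepsilon)$, which reads
\[
(1-t)^m\le\prod_{p\in P}\left(1-t\,\frac{\langle T_\varepsilon v_p,x\rangle^2}{\varepsilon+|T_\varepsilon v_p|^2}\right).
\]
Both sides equal $1$ at $t=0$. Comparing their derivatives there gives
\[
\sum_{p\in P}\frac{\langle T_\varepsilon v_p,x\rangle^2}{\varepsilon+|T_\varepsilon v_p|^2}\le m .
\]
Let $T$ be a limit of $T_\varepsilon$ along a sequence $\varepsilon\to0$. It does not depend on $x$, and $\|T\|=1$. Discard the terms with $Tv_p=0$, which are nonnegative, and pass to the limit in the others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rich}]
We may assume that $P$ is nonempty. Put $r=\binom{D+n}n$, and let $v(x)\in\R^r$ list the monomials of degree at most $D$ in $x\in\R^n$. Apply Lemma \ref{normal} to the vectors $v(p)$, $p\in P$. Since $T\ne0$, some coordinate of $Tv(x)$ is a nonzero polynomial $Q(x)$ of degree at most $D$. On $P'=\{p\in P:Q(p)\ne0\}$ we can define the unit vectors $u_p=Tv(p)/|Tv(p)|$. Using the lemma with each $u_q$ as the unit vector and summing, we get
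\begin{equation}\label{global}
\sum_{p,q\in P'}\langle u_p,u_q\rangle^2\le\frac{|P|^2}r .
\end{equation}

Let $\ell$ be a line that contains at least $3D+2$ points of $P$ and on which $Q$ does not vanish identically. Then $Q$ has at most $D$ zeros on $\ell$, so we can choose $2D+2$ points of $P'\cap\ell$. Along $\ell$, the map $Tv$ is a polynomial of degree at most $D$ in one variable, and its values lie in the span of its $D+1$ vector coefficients. Thus the Gram matrix $(\langle u_p,u_q\rangle)$ of the chosen points has rank at most $D+1$ and trace $2D+2$. By \eqref{trace}, the squares of its entries add up to at least $4(D+1)$. The diagonal accounts for $2(D+1)$, so
\[
\sum_{\substack{p,q\in P'\cap\ell\\ p\ne q}}\langle u_p,u_q\rangle^2\ge2(D+1).
\]
Two distinct points lie on only one line. By \eqref{global}, there are therefore at most $|P|^2/(2(D+1)r)$ such lines.
\end{proof}

\begin{rem}
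This section works over $\mathbb C$ as well, with Hermitian matrices and $|\langle\cdot,\cdot\rangle|^2$. In $\mathbb C^2$ the polynomial $Q$ vanishes on at most $D$ lines, so for $k\ge2$ there are $O(|P|^2/k^3+k)$ lines with at least $k$ points of $P$. Together with the elementary bound $2|P|/k$ for $k>2|P|^{1/2}$, this is the complex Szemer\'edi--Trotter theorem of T\'oth \cite{Toth} and Zahl \cite{Zahl}.
\end{rem}

\section{A new proof of Theorem \ref{zeros}}

Here constants depend only on $d$ and $C$. The set $S$ is finite, and we may assume that it is nonempty.

\begin{proof}[Proof of Theorem \ref{zeros}]
Let $J=\lceil N\rceil$. Since $\cos2j\theta$ is a polynomial of degree $|j|$ in $\sin^2\theta$, there is an even polynomial $\varphi$ of degree $2J$ with
\[
\varphi(\sin\theta)=\frac1{2J+1}\sum_{j=-J}^J\cos2j\theta=\frac{\sin(2J+1)\theta}{(2J+1)\sin\theta}.
\]
These two formulas show that $\varphi(0)=1$ and that $|\varphi(x/2)|\le\min\{1,(N|x|)^{-1}\}$ for $|x|\le2$. Consider the symmetric matrix
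\[
K(s,t)=\prod_{i=1}^d\varphi\Big(\frac{s_i-t_i}2\Big),\qquad s,t\in S,
\]
whose trace is $|S|$.

Fix $s\in S$. For $j\in\Z^d$, the cube $s+N^{-1}(j+[0,1)^d)$ contains $\lesssim1$ points $t\in S$, by separation. Each of them has $|K(s,t)|\lesssim\prod_i(1+|j_i|)^{-1}$. Hence
\[
\sum_{t\in S}K(s,t)^2\lesssim\Big(\sum_{j\in\Z}\frac1{(1+|j|)^{2}}\Big)^d\lesssim1 .
\]
Summing over $s$ and using \eqref{trace}, we find that $\rank K\gtrsim|S|$.

On the other hand, every row of $K$ is the restriction to $S$ of a polynomial of degree at most $R=2dJ$. The restriction map kills $gf$ whenever $\deg f\le R-\deg g$. So $\rank K$ is at most the number of monomials with degree in the interval $(R-\deg g,R]$. This interval contains at most $D$ integers, and each is the degree of at most $(R+1)^{d-1}$ monomials. Therefore
\[
|S|\lesssim\rank K\le D(R+1)^{d-1}\lesssim DN^{d-1}.\qedhere
\]
\end{proof}

\end{document}
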